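# The sharp Sobolev threshold for stability of stratified states in the viscous Boussinesq equations without thermal diffusion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the viscous, non-diffusive Boussinesq equations in a periodic strip of dimension $d\ge2$ with stress-free walls. We prove that a stable stratification is stable in $H^s$ if and only if $s>\max\{5/2,\,1+d/2\}$. Above this threshold, the temperature converges in $H^s$ to the rearrangement of its initial value, and we obtain optimal decay rates in all intermediate norms. In two dimensions and for $2<s\le5/2$, a generic small temperature perturbation is unbounded in $H^s$, although it is initially small in $C^1$.

## 1. Introduction

Let $d\ge2$, $\mathbb T=\mathbb R/\mathbb Z$ and $\Omega=\mathbb T^{d-1}\times(0,\ell)$, with coordinates $x=(x_h,x_d)$. We consider
$$
v_t+v\cdot\nabla v-\Delta v+\nabla P=\rho e_d,\qquad \rho_t+v\cdot\nabla\rho=0,\qquad \operatorname{div}v=0,
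$$
with $v_d=0$ and $\partial_dv_h=0$ on $\partial\Omega$. Fix an equilibrium $v=0$, $\rho=b(x_d)$ such that
$$
N:=b'\ \text{ extends to a smooth, positive, even, $2\ell$-periodic function.}
$$
The basic example is $b=x_d$. We do not assume that $N$ is close to a constant.

Put $\theta=\rho-b$. Extend $\theta,v_d$ oddly and $v_h$ evenly in $x_d$ to the torus $Q=\mathbb T^{d-1}\times(\mathbb R/2\ell\mathbb Z)$. With $\mathbb P$ the Leray projection, the system becomes
$$
v_t+\mathbb P(v\cdot\nabla v)-\Delta v=\mathbb P(\theta e_d),\qquad \theta_t+v\cdot\nabla\theta+Nv_d=0. \tag{1}
$$
Write $\|\cdot\|_s$ for the $H^s(Q)$ norm. Let $X^s$ be the space of odd functions in $H^s(Q)$. Let $\mathbb X^s$ be the space of divergence-free, mean-zero $H^s$ fields with the above parities. For integer $s$, these parities are equivalent to the boundary compatibility conditions of Jang and Kim [JK].

### Previous results

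The best previous result I know for this problem is [JK, Theorem 1.1]. It treats $N=1$ and small data in $\mathbb X^m\times X^m$ with **integer $m>3+d/2$**, so $m\ge5$ when $d=2,3$. It gives global stability and a profile $\sigma(x_d)$ with
$$
\|\theta-\sigma\|_r+(1+t)^{1/2}\|v\|_r+(1+t)\|v_d\|_r\lesssim(1+t)^{-(m-r)/4},\qquad 0\le r\le m.
$$
Jang and Kim also improve the exponent $1/2$ to $3/4$ at the cost of an arbitrarily small loss of derivatives. See [LW] for a recent comparison of the known results.

For no-slip walls and $d=2$, Park [P2] proved stability of general monotone profiles in $H^4\cap H_0^2$, and instability under perturbations small in $H^s$, $s<2$. This followed work on the Stokes–transport system [DGL, P1].

For two related planar models, stability is known for every $s>2$: the porous media equation [BJPW] and the Boussinesq system with strong velocity damping [BC]. We show that the threshold for the viscous system is different.

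### New results

Set
$$
s_*=\max\{5/2,\ 1+d/2\}.
$$

**Theorem 1 (stability).** Let $s>s_*$ be real. There are $\delta,C>0$ with the following property. If $(v_0,\theta_0)\in\mathbb X^s\times X^s$ and $\varepsilon:=\|v_0\|_s+\|\theta_0\|_s\le\delta$, then (1) has a unique solution in $C([0,\infty);\mathbb X^s\times X^s)$, and
$$
\sup_{t\ge0}\big(\|v\|_s^2+\|\theta\|_s^2\big)+\int_0^\infty\!\big(\|v\|_{s+1}^2+\|\nabla_h\theta\|_{s-2}^2\big)dt+\Big(\int_0^\infty\!\|\nabla v\|_{L^\infty}dt\Big)^2\le C\varepsilon^2. \tag{2}
$$
Let $\rho^*(x_d)$ be the increasing function equimeasurable with $\rho_0$ on $\Omega$, and let $\sigma=\rho^*-b$. Then $\theta(t)\to\sigma$ strongly in $X^s$, and for all $0\le r\le s$,
$$
\|\theta-\sigma\|_r+(1+t)^{3/4}\|v\|_r+(1+t)\|v_d\|_r\le C\varepsilon(1+t)^{-(s-r)/4}. \tag{3}
$$

**Theorem 2 (instability).** Take $v_0=0$.

(a) Let $0<s\le s_*$. For all $\delta,M>0$ there is $\theta_0\in C_c^\infty(\Omega)$ with $\|\theta_0\|_s<\delta$ whose solution is global and smooth and satisfies $\sup_t\|\theta(t)\|_s>M$.

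(b) Let $d=2$ and $2<s\le5/2$. For all $\theta_0$ in a dense $G_\delta$ subset of a small ball about $0$ in $X^s$, the solution is global and $\limsup_{t\to\infty}\|\theta(t)\|_s=\infty$.

Thus the threshold is determined in every dimension, including the endpoint. In dimensions two and three the requirement drops from $H^5$ to $H^{5/2+}$. Theorem 1 also allows non-affine profiles, identifies the limit, gives convergence in the top norm, and gives the exponent $3/4$ without loss. We do not treat no-slip walls or the damped model.

**Optimality of the rates.** Let $N=1$ and $\xi=(2\pi,0,\dots,0,\xi_d)$ with $\xi_d\in(\pi/\ell)\mathbb N$ large. The linearised system has the solution
$$
\theta=e^{-\lambda t}\cos(2\pi x_1)\sin(\xi_dx_d),\qquad v_d=\lambda\theta,
$$
with $v_1$ determined by incompressibility. Here $\lambda\approx|\xi|^{-4}$ is the small root of $\lambda^2-|\xi|^2\lambda+4\pi^2|\xi|^{-2}=0$. At $t=1/\lambda$, this mode makes each term on the left of (3) comparable to the right side. The nonlinear solution with $\mu$ times these data, divided by $\mu$, converges in $L^2$ to the linear one as $\mu\to0$. So none of the rates in (3) can be improved uniformly over small data.

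**Method and credit.** The splitting of $v$ into a Stokes velocity and a remainder, and the associated $L^2$ Lyapunov functional, come from [P2]. The comparison with the rearrangement follows [P1, BJPW]. The main new step in Theorem 1 is an $H^{s-2}$ estimate for the slope $\nabla_h\rho/\partial_d\rho$ of the level sets, combined with an anisotropic embedding.

Theorem 2 converts Lagrangian deformation into norm growth using wave packets, in the spirit of [BL]. For $s\le1+d/2$, the deformation is forced by a "bubble", as in [KY, P2]. The exponent $5/2$ comes from a different obstruction: the Lipschitz constant of an area-preserving map that flattens the level curves of $\rho_0$ controls certain integrals of $\partial_2^2\rho_0$ along those curves.

## 2. Tools

In norms and energies, Lebesgue measure on $Q$ and on $\Omega$ is normalised to have mass one. Put $\langle\xi\rangle=|\xi|$ for $\xi\ne0$ and $\langle0\rangle=1$. Let $\Lambda$ be the multiplier $\langle\xi\rangle$, and set
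$$
(f,g)_r=(\Lambda^rf,\Lambda^rg)_{L^2},\qquad \|f\|_r^2=(f,f)_r,\qquad [f]_r=\|f\|_r+\|\nabla_hf\|_r.
$$
We write $\tau=1+t$ and $D_t=\partial_t+v\cdot\nabla$. In Sections 2–4 we assume $s>s_*$, and constants depend only on $d,s,\ell,b$.

### Standard facts

*Local theory.* For $k>1+d/2$, the energy method with the commutator estimate of [KP] gives a unique maximal solution in $C([0,T^*);\mathbb X^k\times X^k)$. Smooth data give smooth solutions, and $T^*<\infty$ only if $\int_0^{T^*}\|\nabla v\|_{L^\infty}dt=\infty$. The $L^2$ energy estimate for a difference of solutions gives Lipschitz dependence on the data in $L^2$ on compact time intervals. Its constant involves the $W^{1,\infty}$ norm of only one of the two solutions.

*Products.* One has $\|fg\|_r\lesssim\|f\|_{r_1}\|g\|_{r_2}$ if $r\le\min(r_1,r_2)$, $r_1+r_2>0$ and $r<r_1+r_2-d/2$; see [BCD, Ch. 2]. Since $s>s_*$, this gives
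$$
\|fg\|_r\lesssim\|f\|_{s-1}\|g\|_r\quad(1-s<r\le s-1),\qquad \|fg\|_{s-4}\lesssim\|f\|_{s-2}\|g\|_{s-3}. \tag{4}
$$
The first inequality allows $r=s-4$ because $s>5/2$.

*Gårding's inequality.* If $a$ is smooth and positive, then $\Lambda^ka\Lambda^{-k}-a$ has order $-1$. By interpolation, for every real $k$ and every $m>0$,
$$
(\Lambda^ka\Lambda^{-k}g,g)_0\ge c\|g\|_0^2-C\|g\|_{-m}^2. \tag{5}
$$

*Weighted Grönwall inequality.* Suppose $Y,W,G,S\ge0$, $Y'+cW\le C(GY+S)$ and $\int G\,dt\lesssim1$. Then, for $k\ge0$,
$$
\sup\tau^kY+\int\tau^kW\,dt\lesssim Y(0)+\int(k\tau^{k-1}Y+\tau^kS)\,dt. \tag{6}
$$

*Energy.* Let $\beta$ be a $C^1$ diffeomorphism of $\mathbb R$ with $\beta'\approx1$. On $\Omega$ put
$$
e_\beta=\int_{\beta(x_d)}^{\rho}(\beta^{-1}(\lambda)-x_d)\,d\lambda\approx(\rho-\beta(x_d))^2.
$$
Then $D_te_\beta=-(\rho-\beta)v_d$. Since $v_d$ has zero horizontal average,
$$
\mathcal H_\beta:=\tfrac12\|v\|_0^2+\int_\Omega e_\beta\qquad\text{satisfies}\qquad \mathcal H_\beta'=-\|v\|_1^2. \tag{7}
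$$

### Anisotropic estimates

**Lemma 3.** If $\gamma>s_*-2$, then
$$
\|\hat f\|_{\ell^1}\lesssim[f]_\gamma,\qquad \|fg\|_0\lesssim[f]_0\|g\|_\gamma,\qquad \|fg\|_\gamma\lesssim[f]_\gamma\|g\|_\gamma.
$$

*Proof.* We have $2\gamma>1$ and $1+2\gamma>d-1$. Hence, uniformly in the horizontal frequency $k$,
$$
\begin{aligned}
\sum_\zeta\frac{\langle\zeta\rangle^{-2\gamma}}{(1+|k-\zeta_h|)^2}
&\lesssim\sum_{\zeta_h}\frac{(1+|\zeta_h|)^{1-2\gamma}}{(1+|k-\zeta_h|)^2}\\
&\le\sum_{\zeta_h}\Big((1+|\zeta_h|)^{-1-2\gamma}+(1+|k-\zeta_h|)^{-1-2\gamma}\Big)\lesssim1.
\end{aligned}
$$
Cauchy–Schwarz with $k=0$ gives the first bound. Applied to $\sum_\zeta|\hat f(\xi-\zeta)||\hat g(\zeta)|$ with $k=\xi_h$, it gives the second. The third follows from these two and $\langle\xi\rangle^\gamma\lesssim\langle\xi-\zeta\rangle^\gamma+\langle\zeta\rangle^\gamma$. ∎

Split $v\cdot\nabla g=\Pi(v,g)+R(v,g)$, where
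$$
\widehat{\Pi(v,g)}(\xi)=\sum_{\substack{\eta+\zeta=\xi\\ |\eta|\le\frac12\min(|\zeta|,|\xi|)}}i\,(\hat v(\eta)\cdot\zeta)\,\hat g(\zeta).
$$
In $\Pi$ we have $|\xi|\approx|\zeta|$. In $R$ we have $|\xi|,|\zeta|<3|\eta|$. Define
$$
L=\sum_\eta|\eta||\hat v(\eta)|,\qquad V=[v]_{s-1}.
$$
By Lemma 3, $\|\nabla v\|_{L^\infty}\le L\lesssim V$.

**Lemma 4.** Let $v$ be divergence-free with mean zero, and let all functions be real.

(a) Let $m$ be a radial multiplier, positive and locally Lipschitz for $\xi\neq0$, with $|\xi||\nabla m|\le C_0m$. Then
$$|(m(D)\Pi(v,g),m(D)g)_0|\lesssim_{C_0}L\|m(D)g\|_0^2.$$
In particular, $|(\Pi(v,g),g)_r|\lesssim_r L\|g\|_r^2$ for every real $r$.

(b) $\|R(v,g)\|_{s-2}\lesssim V\|g\|_{s-2}$.

(c) $\sum_\xi\langle\xi\rangle^{2s}|\widehat{R(v,g)}||\hat g|\lesssim\|v\|_{s+1}\|\nabla_hg\|_{s-2}\|g\|_s$.

(d) $\sum_\xi\langle\xi\rangle^{2s}|\widehat{Nv_d}||\hat g|\lesssim\|v\|_{s+1}\|\nabla_hg\|_{s-2}$.

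*Proof.* (a) Symmetrise under $(\zeta,\xi)\mapsto(-\xi,-\zeta)$ and use $\hat v(\eta)\cdot\xi=\hat v(\eta)\cdot\zeta$. The pairing becomes
$$
\tfrac12\sum i(\hat v(\eta)\cdot\zeta)\big(m(\xi)^2-m(\zeta)^2\big)\hat g(\zeta)\hat g(-\xi).
$$
In the region of summation, $|\zeta||m(\xi)^2-m(\zeta)^2|\lesssim|\eta|m(\xi)m(\zeta)$. Young's convolution inequality finishes the proof.

(b) Use $\langle\xi\rangle^{s-2}|\zeta|\lesssim|\eta|^{s-1}$ and the second bound of Lemma 3 with $\gamma=s-2$.

(c) Incompressibility gives $|\hat v_d(\eta)|\le|\eta_h||\hat v(\eta)|/|\eta|$. Since $|\eta_h|\le|\zeta_h|+|\xi_h|$, in the region of $R$ we have
$$
\begin{aligned}
\langle\xi\rangle^{2s}|\hat v(\eta)\cdot\zeta|
&\lesssim\langle\xi\rangle^{2s}|\hat v(\eta)|\Big(|\zeta_h|+\frac{|\xi_h||\zeta|}{|\eta|}\Big)\\
&\lesssim|\eta|^{s+1}|\hat v(\eta)|\Big(\frac{|\zeta_h|}{\langle\zeta\rangle}\langle\xi\rangle^s+|\zeta|\,|\xi_h|\langle\xi\rangle^{s-2}\Big).
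\end{aligned}
$$
Place the $\zeta$-factor in $\ell^1$. As $s-1>d/2$, we have $\sum|\zeta_h|\langle\zeta\rangle^{-1}|\hat g|\lesssim\|\nabla_hg\|_{s-2}$ and $\sum|\zeta||\hat g|\lesssim\|g\|_s$.

(d) Since $N$ depends only on $x_d$, we have $|\widehat{Nv_d}(\xi)|\le|\xi_h|\,\big(|\hat N|*\langle\cdot\rangle^{-1}|\hat v|\big)(\xi)$. Use Cauchy–Schwarz and the rapid decay of $\hat N$. ∎

## 3. Global stability

Until Step 8 we take smooth data. Assume that on $[0,T]$
$$
\|v\|_s+\|\theta\|_s\le\delta_0,\qquad \int_0^TL\,dt\le1, \tag{8}
$$
where $\delta_0$ is a small constant. Time integrals below are over $[0,T]$, and constants do not depend on $T$ or $\delta_0$.

Put $n=\partial_d\rho=N+\partial_d\theta$. Since $H^{s-1}$ is an algebra,
$$
n\approx1,\qquad \|n-N\|_{s-1}+\|n^{-1}-N^{-1}\|_{s-1}\lesssim\delta_0.
$$
Decompose
$$
v=u+w,\qquad u=(-\Delta)^{-1}\mathbb P(\theta e_d).
$$
Then $|\hat u|=|\xi_h|\langle\xi\rangle^{-3}|\hat\theta|$ and $u_d=A\theta$, where $A=-\Delta_h\Lambda^{-4}$. Define
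$$
\begin{aligned}
D_r&=\|v\|_{r+1}^2+\|\nabla_h\theta\|_{r-2}^2\approx\|u\|_{r+1}^2+\|w\|_{r+1}^2,\\
E_1&=\|\nabla_h\theta\|_{s-2}^2=\|u\|_{s+1}^2,\\
E_2&=\|\nabla_h^2\theta\|_{s-4}^2=\|\nabla_hu\|_{s-1}^2=\|u_d\|_s^2.
\end{aligned}
$$
The remainder satisfies $w_t-\Delta w=f:=-u_t-\mathbb P(v\cdot\nabla v)$. Therefore
$$
\tfrac d{dt}\|w\|_r^2+\|w\|_{r+1}^2\le\|f\|_{r-1}^2. \tag{9}
$$
We have $\|u_t\|_r\le\|\theta_t\|_{r-2}$ and $\theta_t=-v\cdot\nabla\rho$. So (4) gives
$$
\|f\|_r\lesssim\|v\|_r\qquad(0\le r\le s-1). \tag{10}
$$

### Step 1. The $L^2$ energy

In $\Omega$, the level sets of $\rho$ are graphs $x_d=Z(t,x_h,\lambda)$, with $b(0)\le\lambda\le b(\ell)$. They satisfy $Z_\lambda=1/n$ and $\nabla_hZ=-\nabla_h\theta/n$.

The horizontal average $\bar Z(\lambda)$ is the volume of $\{\rho<\lambda\}$, so it is independent of time. Thus $\rho^*=\bar Z^{-1}$ and $(\rho^*)'\approx1$. At the point $(x_h,Z)$,
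$$
|\rho-\rho^*|=|\rho^*(\bar Z)-\rho^*(Z)|\lesssim|Z-\bar Z|.
$$
Apply Poincaré's inequality in $x_h$ and integrate in $\lambda$. This gives $\|\theta-\sigma\|_0\lesssim\|\nabla_h\theta\|_0$.

Extend $\rho^*$ affinely and set $\mathcal E=M\mathcal H_{\rho^*}+\|w\|_0^2$, with $M$ large. By (7), (9) and (10),
$$
\|v\|_0^2+\|\theta-\sigma\|_0^2\lesssim\mathcal E\lesssim D_2,\qquad \mathcal E'+cD_0\le0. \tag{11}
$$
Also $\mathcal E(0)\lesssim\varepsilon^2$, so $\int D_0\lesssim\varepsilon^2$.

### Step 2. The $H^s$ energy

Write the temperature equation as $\theta_t+NA\theta=-Nw_d-v\cdot\nabla\theta$. Integrate by parts horizontally and use (5) with $k=s+2$ and $g=\Lambda^{s-2}\nabla_h\theta$. This gives $(NA\theta,\theta)_s\ge cE_1-CD_0$.

Apply Lemma 4(a),(c) to $v$ and Lemma 4(d) to $w$. We obtain
$$
\tfrac d{dt}\|\theta\|_s^2+cE_1\lesssim D_0+\|w\|_{s+1}^2+L\|\theta\|_s^2+\delta_0D_s.
$$
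Add a large multiple of (9) with $r=s$. By (10), its right side is controlled by
$$
\|v\|_{s-1}^2\le D_0^{2/s}D_s^{1-2/s}. \tag{12}
$$
By Young's inequality, for small $\delta_0$,
$$
\tfrac d{dt}\big(\|\theta\|_s^2+M\|w\|_s^2\big)+cD_s\lesssim D_0+L\|\theta\|_s^2.
$$
Hence
$$
\sup\big(\|v\|_s^2+\|\theta\|_s^2\big)+\int D_s\lesssim\varepsilon^2. \tag{13}
$$
In particular $\int E_1\lesssim\varepsilon^2$.

### Step 3. First decay estimates

By (11) and the interpolation inequality $D_2\le D_0^{1-2/s}D_s^{2/s}$,
$$
(\tau^{s/2}\mathcal E)'+c\tau^{s/2}D_0\lesssim(\tau^{s/2}D_0)^{1-2/s}D_s^{2/s}.
$$
Young's inequality and (13) give
$$
\sup\tau^{s/2}\mathcal E+\int\tau^{s/2}D_0\lesssim\varepsilon^2. \tag{14}
$$
By (12) and Hölder's inequality, $\int\tau\|v\|_{s-1}^2\lesssim\varepsilon^2$. Now apply (6) with $k=1$ to (9) with $r=s$. Altogether,
$$
\sup\tau\|w\|_s^2+\int\tau\big(\|v\|_{s-1}^2+\|w\|_{s+1}^2\big)\lesssim\varepsilon^2. \tag{15}
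$$

### Step 4. The slope of the level sets

Let $p=\nabla_h\theta/n$. By (4), $\|p\|_{s-2}^2\approx E_1$ and $\|p\|_{s-1}\lesssim1$. From $D_t\partial_j\rho=-\partial_jv\cdot\nabla\rho$ we obtain, for $i<d$,
$$
D_tp_i+A\partial_i\theta=-\partial_iw_d+F_i,\qquad F_i=-p\cdot\partial_iv_h+p_i(\partial_dv_d+p\cdot\partial_dv_h). \tag{16}
$$
Unlike the equation for $\partial_i\theta$, this equation does not contain $\partial_iv_d\,\partial_d\theta$, whose second factor does not decay.

Pair (16) with $p_i$ in $H^{s-2}$ and sum over $i$. Lemma 3 and (4) give $\|F\|_{s-2}\lesssim VE_1^{1/2}$. With Lemma 4(a),(b), this yields
$$
|(F,p)_{s-2}|+|(v\cdot\nabla p,p)_{s-2}|\lesssim VE_1,\qquad V\le\|v\|_{s-1}+\|w\|_s+E_2^{1/2}. \tag{17}
$$

For $i,j<d$ we have $\partial_jp_i=n^{-1}(\partial_j\partial_i\theta-p_i\partial_d\partial_j\theta)$. The two inequalities in (4) therefore give
$$
\|\nabla_hp-N^{-1}\nabla_h^2\theta\|_{s-4}\lesssim\delta_0E_2^{1/2}+E_1.
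$$
Use (5) with $a=1/N$, together with $\|\nabla_h^2\theta\|_{-3}^2\le D_0$. For small $\delta_0$ we get
$$
(A\nabla_h\theta,p)_{s-2}=(\nabla_h^2\theta,\nabla_hp)_{s-4}\ge cE_2-CD_0-CE_1^2.
$$
Finally,
$$
|(\nabla_hw_d,p)_{s-2}|\lesssim\|w\|_s\|\nabla_hp\|_{s-4}\lesssim\|w\|_s(E_2^{1/2}+E_1).
$$
Collecting these bounds,
$$
\tfrac d{dt}\|p\|_{s-2}^2+cE_2\lesssim E_1\|p\|_{s-2}^2+D_0+\|w\|_s^2+\|v\|_{s-1}^2.
$$
Apply (6) with $k=1$ and $G=E_1$. By (13)–(15) and (17),
$$
\sup\tau E_1+\int\tau(E_2+V^2)\lesssim\varepsilon^2. \tag{18}
$$

### Step 5. Closing the bootstrap

Choose $\gamma\in(s_*-2,s-2)$ and put $\kappa=1-\frac{\gamma+1}{s-1}\in(0,1)$. Lemma 3 and interpolation give
$$
L\lesssim[v]_{\gamma+1}\lesssim[v]_0^\kappa[v]_{s-1}^{1-\kappa}\lesssim D_0^{\kappa/2}V^{1-\kappa}.
$$
By (14), (18) and Hölder's inequality,
$$
\int\tau^{1+\kappa(s/2-1)}L^2\lesssim\varepsilon^2.
$$
The exponent of $\tau$ exceeds $1$, so Cauchy–Schwarz gives $\int L\lesssim\varepsilon$.

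Together with (13), this strictly improves (8) when $\delta$ is small. By continuity and the continuation criterion, the solution is global. All the estimates above, and hence (2), hold on $[0,\infty)$.

Since $\theta(t)\to\sigma$ in $L^2$, weak compactness gives $\|\sigma\|_s\lesssim\varepsilon$. Interpolating (13) and (14) proves the bound for $\theta-\sigma$ in (3).

## 4. Velocity decay and the end of the proof of Theorem 1

In this section $G=L+E_1$, so $\int_0^\infty G\lesssim1$.

### Step 6. Time derivatives and the rate for $v$

Let $z=v_t$ and $q=\theta_t$. Then
$$
z_t+\mathbb P(v\cdot\nabla z+z\cdot\nabla v)-\Delta z=\mathbb P(qe_d),\qquad D_tq=-n(z_d+p\cdot z_h),
$$
and
$$
v_d=-q/n-p\cdot v_h. \tag{19}
$$
Set $J=\|z\|_0^2+\int q^2/n$. Since $s>2$, we have $J(0)\lesssim\varepsilon^2$.

In $J'$, the terms $\pm2(q,z_d)_0$ cancel. Moreover $|D_tn|\lesssim L$, and Lemma 3 gives $\|p\cdot y_h\|_0\lesssim E_1^{1/2}\|y\|_1$ for any field $y$. Hence
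$$
J'+\|z\|_1^2\lesssim GJ. \tag{20}
$$
Testing the equation for $z$ with $v$ gives
$$
\tfrac d{dt}\big((z,v)_0+\tfrac12\|v\|_1^2\big)=\|z\|_0^2+(q,v_d)_0+(v\cdot\nabla v,z)_0.
$$
By (19), $(q,v_d)_0\le-\frac12\int q^2/n+CE_1\|v\|_1^2$. The last term is at most $L\|v\|_0\|z\|_0$. So for large $M$, the quantity
$$
B=MJ+(z,v)_0+\tfrac12\|v\|_1^2\approx J+\|v\|_1^2
$$
satisfies $B'+cJ\lesssim GB$.

Multiply by $(t+t_0)^{1+s/2}$. Differentiating the weight produces at most $C(t+t_0)^{s/2}(J+\|v\|_1^2)$. The $J$ term is absorbed if $t_0$ is a large constant, and the other term is integrable by (14). Thus
$$
\sup\tau^{1+s/2}\|v\|_1^2+\int\tau^{1+s/2}J\lesssim\varepsilon^2.
$$
Applying (6) to (20) with $k=2+s/2$ now gives $J\lesssim\varepsilon^2\tau^{-2-s/2}$.

By (15) and (18), $\|v\|_s+E_1^{1/2}\lesssim\varepsilon\tau^{-1/2}$. Using (19) and the identity $\Delta w=z+\mathbb P(v\cdot\nabla v)$, we conclude that
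$$
\|q\|_0+\|v_d\|_0+\|w\|_2+\|u_d\|_0\lesssim\varepsilon\tau^{-1-s/4},\qquad \|u\|_1\lesssim\varepsilon\tau^{-1/2-s/4}. \tag{21}
$$

Nonzero horizontal frequencies satisfy $|\xi_h|\ge1$. Therefore
$$
|\hat u|^2\le|\xi_h|^3\langle\xi\rangle^{-6}|\hat\theta|^2=|\hat u_d|\,\langle\xi\rangle|\hat u|,
$$
so $\|u\|_0^2\le\|u_d\|_0\|u\|_1$. Use (21) and interpolate with $\|u\|_{s+1}\lesssim\varepsilon\tau^{-1/2}$. This gives
$$
\|u\|_r\lesssim\varepsilon\tau^{-(s+3-r)/4}\qquad(0\le r\le s+1).
$$
Next use (9) with $r=s$ and (10), and interpolate $\|w\|_{s-1}$ between $\|w\|_0$ and $\|w\|_{s+1}$:
$$
\tfrac d{dt}\|w\|_s^2+c\|w\|_s^2\lesssim\|u\|_{s-1}^2+\|w\|_0^2\lesssim\varepsilon^2\tau^{-2}.
$$
Thus $\|w\|_s\lesssim\varepsilon\tau^{-1}$. By (21), $\|w\|_r\lesssim\varepsilon\tau^{-1-(s-r)/4}$ for $0\le r\le s$. This proves the bound for $v$ in (3).

### Step 7. The rate for $v_d$

By (21), the bound on $\|w\|_s$, and interpolation, it suffices to prove $E_2\lesssim\varepsilon^2\tau^{-2}$.

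First, $\|f\|_{s-3}\lesssim\|q\|_{s-5}+\|v\|_{s-1}^2$. If $s\le5$, we bound $q$ by (21). If $s>5$, we use $\|q\|_{s-5}\lesssim\|v\|_{s-5}\lesssim\varepsilon\tau^{-2}$. In both cases $\|f\|_{s-3}\lesssim\varepsilon\tau^{-13/8}$. Apply (6) with $k=2$ to (9) with $r=s-2$. With (15), this gives
$$
\int\tau^2\|w\|_{s-1}^2\lesssim\varepsilon^2. \tag{22}
$$

Let $\phi=\nabla_h\theta$ and $E_3=\|A\phi\|_{s-2}^2=\|\nabla_hu_d\|_{s-2}^2$. Then
$$
\partial_t\phi_i+\Pi(v,\phi_i)+NA\phi_i=S_i,
$$
where
$$
S_i=-\partial_d\theta\,A\phi_i-n\,\partial_iw_d-\partial_iv_h\cdot\phi-R(v,\phi_i).
$$
Pair this equation with $A\phi_i$ in $H^{s-2}$ and sum over $i$. The time derivative gives $\frac12E_2'$. By (5), (4) and Lemma 4(b),
$$
(NA\phi,A\phi)_{s-2}\ge cE_3-C\|u_d\|_0^2,\qquad \|S\|_{s-2}\lesssim\delta_0E_3^{1/2}+\|w\|_{s-1}+VE_1^{1/2}.
$$
The transport term equals
$$
\sum_{i,j<d}\big(\Pi(v,\partial_j\phi_i)+\Pi(\partial_jv,\phi_i),\ \partial_j\phi_i\big)_{s-4}.
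$$
The first part is $O(LE_2)$ by Lemma 4(a). In the second part, the contribution of $\partial_jv_h$ is $O(LE_2)$ by Young's convolution inequality. Since $|\xi|\approx|\zeta|$, the contribution of $\partial_jv_d$ is at most
$$
C\sum_{\eta+\zeta=\xi}|\widehat{\nabla_hv_d}(\eta)|\,\langle\zeta\rangle^{s-4}|\hat\phi(\zeta)|\,\langle\xi\rangle^{s-2}|\hat\phi(\xi)|
\lesssim\|\nabla_hv_d\|_{s-2}[\phi]_{s-4}\|\phi\|_{s-2},
$$
where we used the second bound of Lemma 3.

Since $\phi$ has zero horizontal average, $[\phi]_{s-4}\lesssim E_2^{1/2}$. Also $\|\nabla_hv_d\|_{s-2}\le E_3^{1/2}+\|w\|_{s-1}$. Young's inequality now gives
$$
E_2'+cE_3\lesssim GE_2+\|w\|_{s-1}^2+V^2E_1+\|u_d\|_0^2.
$$
Apply (6) with $k=2$. By (18), (21) and (22), $\tau^2E_2\lesssim\varepsilon^2$. This proves (3) for smooth data.

### Step 8. General data and strong convergence

Approximate $H^s$ data by their Fourier truncations. The corresponding solutions converge to the local $H^s$ solution in $L^2$, uniformly on compact subintervals of its lifespan. The rearrangements converge uniformly, because the data do. Fatou's lemma on the Fourier side transfers (2), (3) and $\int L\lesssim\varepsilon$ to the limit. The limit solution is therefore global.

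To prove convergence in $H^s$, set
$$
a(t,\xi)=\langle\xi\rangle^{2s}\big(|\widehat{R(v,\theta)}|+|\widehat{Nv_d}|\big)|\hat\theta|.
$$
By Lemma 4(c),(d), $\int_0^\infty\sum_\xi a\,dt<\infty$.

For $1\le\mu<\mu'$, take $m=\langle\xi\rangle^s\min(|\xi|/\mu,\,1,\,\mu'/|\xi|)$. This multiplier has order $s-1$, so we may differentiate $\|m(D)\theta\|_0^2$ in time. Lemma 4(a) applies uniformly in $\mu,\mu'$. Use Grönwall's inequality and let $\mu'\to\infty$:
$$
\sup_t\sum_{|\xi|\ge\mu}\langle\xi\rangle^{2s}|\hat\theta|^2\lesssim\sum_\xi\min(|\xi|/\mu,1)^2\Big(\langle\xi\rangle^{2s}|\hat\theta_0|^2+\int_0^\infty a\,dt\Big).
$$
The right side tends to $0$ as $\mu\to\infty$, by dominated convergence. Hence the orbit is precompact in $H^s$, and $\theta(t)\to\sigma$ in $H^s$. Theorem 1 is proved. ∎

## 5. Proof of Theorem 2

Throughout this section $v_0=0$. Functions in $C_c^\infty(\Omega)$ are identified with their odd extensions.

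**Lemma 5.** There is $\delta_1>0$ with the following property. If $\theta_0\in X^k$ for some $k>1+d/2$ and $\|\theta_0\|_{L^\infty}<\delta_1$, then the solution is global, $\sup_t\|v\|_{W^{1,\infty}}\le1$, and $\int_0^\infty\|v\|_1^2\,dt<\infty$.

*Proof.* Identity (7) with $\beta=b$ gives the integral bound and $\|\theta\|_0\lesssim\delta_1$. Transport of $\rho$ gives $\|\theta\|_{L^\infty}\lesssim1$. Hence $\|\theta\|_{L^{2d}}\lesssim\delta_1^{1/d}$.

The projection $\mathbb P$ is bounded on $L^{2d}$, and $\theta e_d-v\cdot\nabla v$ has mean zero. Duhamel's formula therefore gives
$$
\|v(t)\|_{W^{1,\infty}}\lesssim\int_0^t(t-t')^{-3/4}e^{-c(t-t')}\big(\delta_1^{1/d}+\|v(t')\|_{W^{1,\infty}}^2\big)\,dt'.
$$
A continuity argument and the continuation criterion finish the proof. ∎

Call $\theta_0$ *admissible* if it is smooth and odd and $\|\theta_0\|_{L^\infty}<\delta_1$. Let $\Phi_t$ be the flow of the resulting velocity. It preserves $\Omega$ and volume, and it commutes with reflection in $x_d$. Using the operator norm on matrices, define
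$$
K(\theta_0)=\sup_{t\ge0}\|\nabla(\Phi_t^{-1})\|_{L^\infty}\in[1,\infty].
$$

### Deformation forces norm growth

**Lemma 6.** Let $s,\delta>0$, let $\theta_0$ be admissible, and let $0<K'<K(\theta_0)$. There are $T\ge0$ and $\psi_k\in C_c^\infty(\Omega)$, with $\|\psi_k\|_s\to\delta$ and $\|\psi_k\|_{L^\infty}\to0$, such that the solutions $(v^k,\theta^k)$ with data $\theta_0+\psi_k$ satisfy
$$
\liminf_{k\to\infty}\|\theta^k(T)\|_s\ge\delta\,(K')^s.
$$

*Proof.* We use the standard asymptotics for a pseudodifferential operator acting on an oscillatory function [T, Ch. VIII]. If $a,\varphi$ are smooth and real and $\nabla\varphi\ne0$ on $\operatorname{supp}a$, then for every real $r$,
$$
k^{-r}\|a\cos(k\varphi)\|_r\longrightarrow2^{-1/2}\big\|a|\nabla\varphi|^r\big\|_0. \tag{23}
$$

Choose $T$, a unit vector $\omega$ and a small ball $U\Subset\Omega$ such that $|\nabla(\omega\cdot\Phi_T^{-1})|\ge K'$ on $\Phi_T(U)$. Take $0\neq a\in C_c^\infty(U)$ and set
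$$
\psi_k=k^{-s}a\cos(k\omega\cdot x),\qquad \Gamma_k(t)=\psi_k\circ\Phi_t^{-1}.
$$
By (23), we may normalise $a$ so that $\|\psi_k\|_s\to\delta$. By (23) and preservation of volume,
$$
k^s\|\Gamma_k(T)\|_0\to\delta,\qquad \limsup_k k^{2s}\|\Gamma_k(T)\|_{-s}\le\delta(K')^{-s},\qquad \|\psi_k\|_{-1}=O(k^{-s-1}). \tag{24}
$$

We now show that the packet is passively transported to leading order. Constants may depend on $T$, $a$ and the reference solution, but not on $k$. The differences $y=v^k-v$ and $\vartheta=\theta^k-\theta$ satisfy
$$
\vartheta_t+v^k\cdot\nabla\vartheta=-y\cdot\nabla\rho,\qquad y_t+\mathbb P(v^k\cdot\nabla y+y\cdot\nabla v)-\Delta y=\mathbb P(\vartheta e_d).
$$
By Lemma 5, for large $k$ the flows of $v^k$ are uniformly bi-Lipschitz on $[0,T]$. They preserve volume, so composition with them and with their inverses is uniformly bounded on $H^1$ and, by duality, on $H^{-1}$. Combined with the energy estimate for $y$, this gives
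$$
\|\vartheta(t)\|_{-1}\lesssim\|\psi_k\|_{-1}+\int_0^t\|y\|_0,\qquad \|y(t)\|_0^2\lesssim\int_0^t\|\vartheta\|_{-1}^2.
$$
Hence $\|y\|_0=O(k^{-s-1})$ on $[0,T]$.

Next, $(\partial_t+v^k\cdot\nabla)(\vartheta-\Gamma_k)=-y\cdot\nabla(\rho+\Gamma_k)$, and $\|\nabla\Gamma_k\|_{L^\infty}=O(k^{1-s})$. Therefore
$$
\|(\vartheta-\Gamma_k)(T)\|_0=O(k^{-s-1}+k^{-2s})=o(k^{-s}).
$$
Since $\theta(T)$ is smooth, (23) shows that $(\theta(T),\Gamma_k(T))_0$ decays faster than any power of $k$. Thus
$$
k^{2s}(\theta^k(T),\Gamma_k(T))_0\to\delta^2.
$$
Duality between $H^s$ and $H^{-s}$, together with (24), proves the lemma. ∎

### Bounded deformation flattens the level sets

**Lemma 7.** Let $\theta_0$ be admissible with $K=K(\theta_0)<\infty$. Then $\rho_0=\rho_\infty\circ\Phi$, where $\rho_\infty$ is continuous and depends only on $x_d$, and $\Phi$ is a volume-preserving homeomorphism of $\overline\Omega$. Moreover, $\Phi$ has a $K^{d-1}$-Lipschitz lift to $\mathbb R^{d-1}\times[0,\ell]$ that commutes with integer translations.

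*Proof.* Since $\det\nabla\Phi_t=1$, we have $\|\nabla\Phi_t\|_{L^\infty}\le K^{d-1}$. By Arzelà–Ascoli, there are $t_j\to\infty$ along which $\Phi_{t_j}$ and $\Phi_{t_j}^{-1}$ converge uniformly. The limit $\Phi$ has the stated mapping properties, and $\rho(t_j)\to\rho_\infty:=\rho_0\circ\Phi^{-1}$ uniformly.

The gradient of $\rho$ is uniformly bounded, so $\|\theta_t\|_0\lesssim\|v\|_0$. By Lemma 5, $\int_{t_j}^{t_j+1}\|v\|_0^2\,dt\to0$. Hence $\theta(t_j+t)\to\theta_\infty:=\rho_\infty-b$ in $L^2$, uniformly for $t\in[0,1]$.

Pass to the limit in the weak form of the velocity equation on $(t_j,t_j+1)$. All terms containing $v$ vanish, leaving $\mathbb P(\theta_\infty e_d)=0$. This means $\nabla_h\theta_\infty=0$. ∎

### Two obstructions to flattening

**Lemma 8.** There are $\theta_0\in C_c^\infty(\Omega)$, arbitrarily small in $H^{1+d/2}$, with $K(\theta_0)=\infty$.

*Proof.* Fix a small ball in $\Omega$ with centre $x^0$. On smooth functions supported in this ball, the functional $g\mapsto\partial_dg(x^0)$ is unbounded in the $H^{1+d/2}$ norm. So there is an arbitrarily small $g$ with $\partial_dg(x^0)=-N(x_d^0)$. Symmetrising in $x_h$ about $x_h^0$, we also get $\nabla_hg(x^0)=0$. Thus $x^0$ is a critical point of $b+g$.

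Let $\chi$ be a cutoff equal to $1$ near $0$, and put
$$
\theta_0=g-M|x-x^0|^2\chi\big((x-x^0)/r\big).
$$
For fixed large $M$, the function $\rho_0$ has a strict local maximum at $x^0$. The added term is $O(Mr)$ in $H^{1+d/2}$, so it is small for small $r$.

A function of $x_d$ alone has no strict local maximum, and homeomorphisms preserve strict local maxima. Lemma 7 therefore forces $K(\theta_0)=\infty$. ∎

**Lemma 9.** Let $d=2$, and let $\theta_0$ be admissible with $\partial_2\rho_0>0$ on $\overline\Omega$. There are $h_j\in C_c^\infty(\Omega)$ with $\|h_j\|_{5/2}\to0$ and $K(\theta_0+h_j)\to\infty$.

*Proof.* Write the level curves of $\rho_0$ as $x_2=Z(x_1,\lambda)$, and define
$$
m(\lambda)=\frac{\int_0^{1/2}Z_\lambda(x_1,\lambda)\,dx_1}{\int_0^1Z_\lambda(x_1,\lambda)\,dx_1}.
$$
We first show that every admissible datum with $\partial_2\rho_0>0$ satisfies
$$
|m'(\lambda)|\le2K(\theta_0)\max_{x_1}Z_\lambda(x_1,\lambda). \tag{25}
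$$

We may assume $K=K(\theta_0)<\infty$. Let $\Phi$ be given by Lemma 7. It maps the curve $\{\rho_0=\lambda\}$ onto $\{\rho_\infty=\lambda\}$. The latter set is a connected null set of the form $\mathbb T\times S$, so it is a single horizontal circle. The lift therefore has the form
$$
\Phi(x_1,Z(x_1,\lambda))=(X(x_1,\lambda),Y(\lambda)).
$$
Here $Y$ is continuous and injective. The function $X(\cdot,\lambda)$ is continuous and injective, with $X(x_1+1,\lambda)=X(x_1,\lambda)+1$, so it is increasing.

Apply area preservation to $\{0\le x_1\le\alpha,\ \lambda\le\rho_0\le\lambda'\}$. As $\lambda'\downarrow\lambda$,
$$
\int_\lambda^{\lambda'}\!\!\int_0^\alpha Z_\lambda(x_1,\mu)\,dx_1\,d\mu=\big(X(\alpha,\lambda)-X(0,\lambda)+o(1)\big)\,|Y(\lambda')-Y(\lambda)|.
$$
Divide the identity for $\alpha=1/2$ by the one for $\alpha=1$ and pass to the limit. This gives
$$
m(\lambda)=X(\tfrac12,\lambda)-X(0,\lambda).
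$$
Since $\Phi$ is $K$-Lipschitz, $|X(\alpha,\lambda')-X(\alpha,\lambda)|\le K|Z(\alpha,\lambda')-Z(\alpha,\lambda)|$. This proves (25).

Now fix $\lambda_0\in(b(0),b(\ell))$. Choose $\chi\in C^\infty(\mathbb T)$ with
$$
\int_0^1\chi Z_\lambda(\cdot,\lambda_0)\,dx_1=0,\qquad \int_0^{1/2}\chi Z_\lambda(\cdot,\lambda_0)\,dx_1=\int_0^1Z_\lambda(\cdot,\lambda_0)\,dx_1.
$$
On $H^{5/2}(\mathbb R)$, evaluation of $g$ and of $g'$ at $\lambda_0$ is bounded, whereas evaluation of $g''$ is not. So there are smooth $g_j$, supported in a fixed compact subinterval of $(b(0),b(\ell))$, with
$$
\|g_j\|_{H^{5/2}}\to0,\qquad g_j(\lambda_0)=g_j'(\lambda_0)=0,\qquad g_j''(\lambda_0)=j.
$$
Set $h_j=\chi(x_1)g_j(\rho_0)$. Since $(x_1,\rho_0)$ are smooth coordinates on $\overline\Omega$, we have $\|h_j\|_{5/2}\to0$. In particular $h_j\to0$ in $C^1$, so (25) applies to $\theta_0+h_j$ for large $j$.

Let $Z^j$ and $m_j$ correspond to $\rho_0+h_j$. Then
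$$
Z^j\big(x_1,\lambda+\chi(x_1)g_j(\lambda)\big)=Z(x_1,\lambda).
$$
Differentiating at $\lambda=\lambda_0$ gives $Z^j_\lambda=Z_\lambda$ and $Z^j_{\lambda\lambda}=Z_{\lambda\lambda}-j\chi Z_\lambda$ there. By the choice of $\chi$,
$$
m_j'(\lambda_0)=m'(\lambda_0)-j.
$$
Inequality (25) now shows that $K(\theta_0+h_j)\to\infty$. ∎

### Conclusion

*Proof of Theorem 2(a).* If $d\ge3$, then $s_*=1+d/2$, and we use Lemma 8. If $d=2$, then $s_*=5/2$, and we use Lemma 9 with $\theta_0=0$. In both cases we obtain admissible data in $C_c^\infty(\Omega)$ with $H^s$ norm below $\delta/3$ and with $K$ as large as we wish. Apply Lemma 6 with $\delta/3$ in place of $\delta$, choosing $K'$ so that $(\delta/3)(K')^s>M$. ∎

*Proof of Theorem 2(b).* Since $s>2$, there is an open ball $\mathcal B$ about $0$ in $X^s$ on which $\|\theta_0\|_{L^\infty}<\delta_1$ and $\partial_2\rho_0>0$. By Lemma 5, all solutions starting in $\mathcal B$ are global. Let
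$$
\mathcal U_M=\{\theta_0\in\mathcal B:\ \sup_t\|\theta(t)\|_s>M\}.
$$
This set is open, because $\theta(t)$ depends continuously on the data in $L^2$ and $\|\cdot\|_s$ is lower semicontinuous on $L^2$.

It is also dense. Approximate a given datum by a smooth one, perturb it using Lemma 9 to make $K$ large, and then apply Lemma 6. All three changes can be made arbitrarily small in $H^s$.

By Baire's theorem, $\bigcap_{M\in\mathbb N}\mathcal U_M$ is a dense $G_\delta$ subset of $\mathcal B$. Solutions are bounded in $H^s$ on bounded time intervals, so every datum in this set satisfies $\limsup_{t\to\infty}\|\theta(t)\|_s=\infty$. ∎
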